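\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Gbb{{\mathbb G}}
\newcommand\Ebb{{\mathbb E}}
\newcommand\Acal{{\mathcal A}}
\newcommand\Hol{{\mathrm{Hol}}}
\newcommand\mesh{{\mathrm{mesh}}}

\title{A short proof of universality for two-dimensional\\
Markovian holonomy fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lemoine and Nohra showed that lattice gauge theories on a compact surface converge to a Markovian holonomy process determined by the infinitesimal Fourier symbol of the plaquette weights. We give a short proof of their theorem in its full generality. The lattice model is compared with the continuum field on the same graph and along the same loops. Integrating out edges reduces this comparison to a local limit theorem on the structure group. No state sum, gauge fixing or classification of surfaces enters the argument.
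\end{abstract}
\tableofcontents

\section{Introduction}

To every admissible L\'evy process on a compact Lie group, L\'evy \cite{Lev10} associates a Markovian holonomy field, which attaches a random group element to each rectifiable loop on a surface. On any embedded graph, this field is a lattice gauge theory whose plaquette weights are the densities of the L\'evy process. Brownian motion gives the Yang--Mills holonomy process.

Other plaquette weights, such as those of Wilson and Manton, do not form a convolution semigroup, so the theory changes when the graph is refined. Lemoine and Nohra \cite{LN26} proved that a large class of such theories still converge to L\'evy's fields. They expand Wilson loop integrals as sums over labellings by irreducible representations and pass to the limit term by term. The purpose of this paper is to obtain the same theorem without computing any Wilson loop integral.

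\subsection{Main result}

Throughout, $G$ is a compact connected Lie group with its Haar probability measure. An irreducible representation $\lambda\in\widehat G$ has character $\chi_\lambda$ and dimension $d_\lambda$. For continuous central functions $q,q'$ on $G$, put
\[
 \widehat q(\lambda)=\frac1{d_\lambda}\int_G q(g)\overline{\chi_\lambda(g)}\,dg,
 \qquad
 (q*q')(g)=\int_G q(y)q'(y^{-1}g)\,dy .
\]
Then $q*q'=q'*q$ is continuous and central, and $\widehat{q*q'}=\widehat q\;\widehat{q'}$.

A L\'evy process on $G$, issued from $1_G$, is \emph{admissible} if its marginals have central densities $P_t$ such that $(t,g)\mapsto P_t(g)$ is continuous and strictly positive on $(0,\infty)\times G$. These densities satisfy
\[
 P_s*P_t=P_{s+t},\qquad \widehat{P_t}(\lambda)=e^{-t\psi(\lambda)},
\]
where the \emph{symbol} $\psi:\widehat G\to\mathbb C$ has nonnegative real part. As in \cite{LN26}, a family $Q=(Q_t)_{t>0}$ is called \emph{scaling-admissible for $\psi$} when the following conditions hold, with $a_t(\lambda)=\widehat{Q_t}(\lambda)$.
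\begin{itemize}
\item[(A1)] Each $Q_t$ is a continuous central probability density.
\item[(A2)] For each fixed $\lambda$, we have $a_t(\lambda)=e^{-t\psi(\lambda)}+o(t)$ as $t\downarrow0$.
\item[(A3)] Given $T>0$ and $M\geq0$, some $t_0=t_0(T,M)>0$ satisfies
\[
 \sum_{\lambda\in\widehat G}d_\lambda^M\sup_{0<t\leq t_0}|a_t(\lambda)|^{T/t}<\infty .
\]
\end{itemize}

The following is \cite[Theorem~1.1]{LN26}. The lattice measures are defined in Section~\ref{sec:maps}, and universal stability and regular convergence in Section~\ref{sec:stable}.

\begin{theorem}[Universality; Lemoine--Nohra]\label{thm:main}
Let $\Sigma$ be a compact connected oriented Riemannian surface, with or without boundary, carrying a smooth positive area density and a base point $o\in\operatorname{int}(\Sigma)$. Prescribe a conjugacy class of $G$ on each boundary component. Let $\psi$ be the symbol of an admissible L\'evy process, and $H^\psi$ the holonomy process induced by the associated regular Markovian holonomy field with these boundary conditions. Let $Q$ be scaling-admissible for $\psi$, and let $(\Gbb_n)$ be a universally stable sequence of topological maps on $\Sigma$ based at $o$.

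Then, for all large $n$, the lattice theory on $\Gbb_n$ with weights $Q$ and the same boundary conditions has a strictly positive partition function, and its holonomy process $H_n$ converges regularly to $H^\psi$ as $n\to\infty$.
\end{theorem}

From now on, $\Sigma$, $o$, the boundary conditions, $P=(P_t)_{t>0}$, $\psi$ and $Q$ are fixed as in the theorem, and $|D|$ denotes the area of $D\subset\Sigma$.

\subsection{Comparison of measures and the mechanism of universality}

A topological map $\Gbb$ carries two unnormalized lattice measures: $\mu^Q_\Gbb$, built from the weights $Q$, and $\mu^P_\Gbb$, built from $P$. The second describes $H^\psi$ exactly on the loops of $\Gbb$. We shall show that the two measures nearly agree on every subgraph that encloses no small region.

\begin{theorem}[Comparison]\label{thm:comparison}
For all $0<\eta\leq|\Sigma|$ and $\theta>1$, there is $\delta>0$ with the following property. Let $\Gbb$ be a topological map on $\Sigma$ whose faces have area at most $\delta$. Let $\Gamma$ be a subgraph, possibly empty, such that each connected component of $\Sigma\setminus\Gamma$ has area at least $\eta$. Then
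\begin{equation}\label{eq:comparison}
 \theta^{-1}\int\Phi\,d\mu^P_\Gbb
 \;\leq\;\int\Phi\,d\mu^Q_\Gbb
 \;\leq\;\theta\int\Phi\,d\mu^P_\Gbb
\end{equation}
for every bounded measurable function $\Phi\geq0$ of the edge variables of $\Gamma$.
\end{theorem}

The reason is as follows. Integrating out an edge between two faces convolves their weights. Doing this repeatedly outside $\Gamma$ leaves a bounded number of factors, each a convolution of plaquette weights evaluated at some word in the edge variables. The words contain all the topology and may be complicated, but they are the same for $Q$ and for $P$. A pointwise inequality between the convolutions therefore gives \eqref{eq:comparison}, whatever the words are.

\subsection{Relation with previous results}

Edge integration goes back to Migdal \cite{Mig75}, and limit theorems for convolution powers of the Wilson weight at least to Borgs and Seiler \cite{BS83}. Convergence of lattice theories along these lines was proved by Driver \cite{Dri89} in the plane and by Sengupta \cite{Sen92} on the sphere.

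The closest argument to ours is that of Chevyrev and Garban \cite{CG25}. They subdivide each plaquette of a fixed cubic lattice into equal squares and integrate out the new edges. Uniform convergence of the convolution powers then gives convergence in total variation to the Villain model. Lemmas~\ref{lem:merge} and~\ref{lem:llt} below are versions of these two steps. For the Brownian symbol, Dang and Nohra \cite{DN26} express the partition function on any surface through the convolution of all face weights, and they prove its convergence by a local limit theorem allowing unequal areas.

Theorem~\ref{thm:main} and its framework are due to Lemoine and Nohra \cite{LN26}, and theirs is the only earlier proof we know in this generality. They also record the one-edge identity \eqref{eq:one-edge}, and the majorant $b(\lambda)$ in the proof of Lemma~\ref{lem:llt} is taken from their argument. None of their results is assumed here.

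In Theorem~\ref{thm:main} the loops move with $n$ and their complementary regions need not be disks, so there is no fixed coarse lattice to reduce to. In \cite{LN26} this is handled by two state-sum formulas. Their proofs use heat-kernel regularization, gauge fixing, a normal form for one-face maps and the cutting of $\Sigma$ along the loops. The resulting topological coefficients must then be shown to be invariant and of polynomial growth. Our contribution is the observation that all these steps can be dropped if one compares the two measures on $\Gbb_n$ itself. The state-sum formulas are of interest in their own right, and we do not recover them.

\subsection{Continuum input and proof strategy}

Apart from the Peter--Weyl theorem, we quote only L\'evy's existence theorem for $H^\psi$, which is needed to state Theorem~\ref{thm:main}. We use the two properties that characterize this process: its law on graphs and its stochastic continuity. Neither involves $Q$, and both are also quoted in \cite{LN26}. For a stable approximation $(L_n)$ of a loop family $L$, the proof reads
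\[
 H_n(L_n)\;\approx\;H^\psi(L_n)\;\longrightarrow\;H^\psi(L).
\]
The first step, an approximation in law, is Theorem~\ref{thm:comparison}. The second is stochastic continuity. Universal stability of $(\Gbb_n)$ is a hypothesis of Theorem~\ref{thm:main}. The existence of such sequences is a separate result \cite[Section~5]{LN26}, which we neither use nor reprove.

Section~\ref{sec:prelim} defines the lattice measures and carries out the edge integration. Section~\ref{sec:comparison} proves Theorem~\ref{thm:comparison}, and Section~\ref{sec:limit} deduces Theorem~\ref{thm:main}.

\section{Preliminaries on discrete gauge theory}\label{sec:prelim}

\subsection{Topological maps and lattice measures}\label{sec:maps}

A \emph{topological map} $\Gbb=(V,E,F)$ is a finite graph cellularly embedded in $\Sigma$, which contains $\partial\Sigma$ and has $o$ as a vertex. Its faces are open disks. We take the edges to be rectifiable, so that they have zero area. In Theorem~\ref{thm:main} this is automatic for large $n$, because the edge lengths tend to zero. Subgraphs are regarded as closed subsets of $\Sigma$.

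Orient the edges arbitrarily, and call an edge \emph{inner} if it is not contained in $\partial\Sigma$. The positively oriented boundary $\partial f$ of a face is a word in the letters $e^{\pm1}$, defined up to cyclic permutation. An inner edge has a face on each side, possibly the same one. Since $\Sigma$ is oriented, it occurs exactly twice among the words $\partial f$, once for each side, with opposite exponents.

For a word $w=e_1^{\varepsilon_1}\cdots e_k^{\varepsilon_k}$ and $U\in G^E$, set $\Hol_w(U)=U_{e_1}^{\varepsilon_1}\cdots U_{e_k}^{\varepsilon_k}$. Let $[x_1],\ldots,[x_p]$ be the classes prescribed on the boundary circles, and mark one edge on each circle. Take independent Haar variables $y_1,\ldots,y_p$ and $U_e$, for $e$ unmarked. Determine the marked variables by requiring the $i$-th circle to have holonomy $y_ix_iy_i^{-1}$. Let $\nu$ be the law of the resulting $U\in G^E$. All we shall use is that, under $\nu$, \emph{the variable of an inner edge is Haar distributed and independent of all the others}.

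The lattice measure with weights $Q$ and its partition function are
\[
 d\mu^Q_\Gbb(U)=\prod_{f\in F}Q_{|f|}\bigl(\Hol_{\partial f}(U)\bigr)\,d\nu(U),
 \qquad Z^Q_\Gbb=\mu^Q_\Gbb(G^E).
\]
This is the measure of \cite[Definition~2.5]{LN26}. If $Z^Q_\Gbb>0$, its \emph{holonomy process} is the family of variables $\Hol_\ell(U)$ under $\mu^Q_\Gbb/Z^Q_\Gbb$, indexed by the loops $\ell$ of $\Gbb$ based at $o$. We define $\mu^P_\Gbb$ and $Z^P_\Gbb$ in the same way. Since every $P_t$ is positive, $Z^P_\Gbb>0$.

\subsection{Edge integration}

Given continuous central functions $(q_f)_{f\in F}$ and a nonempty set $A\subset F$, let $q_A$ denote the convolution of the $q_f$ with $f\in A$. The order of the factors is irrelevant.

\begin{lemma}[Merging faces]\label{lem:merge}
Let $\Gamma$ be a subgraph of $\Gbb$. There exist a partition $\Acal$ of $F$ and words $(w_A)_{A\in\Acal}$, depending only on $\Gbb$ and $\Gamma$, with the following properties.
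\begin{enumerate}
\item[(i)] For all continuous central functions $(q_f)_{f\in F}$ and every bounded measurable function $\Phi$ of the edge variables of $\Gamma$,
\[
 \int\Phi\prod_{f\in F}q_f(\Hol_{\partial f})\,d\nu
 =\int\Phi\prod_{A\in\Acal}q_A(\Hol_{w_A})\,d\nu .
\]
\item[(ii)] Faces in the same component of $\Sigma\setminus\Gamma$ belong to the same block of $\Acal$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the partition into singletons and the words $\partial f$. We merge blocks while maintaining (i) and the following property, both of which hold at the start.
\begin{itemize}
\item[$(\ast)$] An inner edge whose sides lie in distinct blocks $A$ and $B$ occurs once in $w_A$ and once in $w_B$, with opposite exponents, and in no other word.
\end{itemize}
Suppose that some inner edge $e$ not in $\Gamma$ has its sides in distinct blocks $A$ and $B$. By centrality we may permute the words cyclically. After exchanging $A$ and $B$ if necessary, we can thus write $w_A=\alpha e$ and $w_B=e^{-1}\beta$, where $\alpha$ and $\beta$ do not contain $e$. Only two factors on the right of (i) depend on $U_e$, and the substitution $y=\Hol_\alpha U_e$ gives
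\begin{equation}\label{eq:one-edge}
 \int_G q_A(\Hol_\alpha U_e)\,q_B(U_e^{-1}\Hol_\beta)\,dU_e
 =(q_A*q_B)(\Hol_{\alpha\beta}).
\end{equation}
So (i) remains true when $A$ and $B$ are replaced by the block $A\cup B$ with the word $\alpha\beta$. Property $(\ast)$ also remains true, since the letters other than $e^{\pm1}$ have only been regrouped. Each step lowers the number of blocks, so eventually no such edge $e$ is left.

To check (ii) for the final partition, let $K_A$ be the union of the closures of the faces in $A$. These finitely many closed sets cover $\Sigma$. As no further merging is possible, two of them can meet only in $V\cup\Gamma$. Let $C$ be a component of $\Sigma\setminus\Gamma$. The set $C\setminus V$ is connected, being a connected surface with finitely many points removed. It is the disjoint union of its relatively closed subsets $K_A\cap(C\setminus V)$, so it meets only one $K_A$. Every face contained in $C$ belongs to that block $A$.
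\end{proof}

\section{Proof of the comparison theorem}\label{sec:comparison}

Every continuous central function $q$ satisfies
\begin{equation}\label{eq:sup}
 \|q\|_\infty\leq\sum_{\lambda\in\widehat G}d_\lambda^2\,|\widehat q(\lambda)|.
\end{equation}
Indeed, $|\chi_\lambda|\leq d_\lambda$, so when the right side is finite the Peter--Weyl series $\sum_\lambda d_\lambda\widehat q(\lambda)\chi_\lambda$ converges uniformly, necessarily to $q$. The same bound on characters and (A1) give $|a_t(\lambda)|\leq1$.

\begin{lemma}[Local limit theorem]\label{lem:llt}
For all $0<\eta\leq S$ and $\rho>1$, there is $\delta>0$ such that
\[
 \rho^{-1}P_T\leq Q_{t_1}*\cdots*Q_{t_k}\leq\rho P_T
 \quad\text{on }G
\]
whenever $t_1,\ldots,t_k\in(0,\delta]$ and $T=t_1+\cdots+t_k\in[\eta,S]$.
\end{lemma}

\begin{proof}
Take $t_0=t_0(\eta,2)$ from (A3), let $\delta\leq t_0$, and put
\[
 b(\lambda)=\sup_{0<t\leq t_0}|a_t(\lambda)|^{\eta/t}\in[0,1],
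 \qquad
 r_\delta(\lambda)=\sup_{0<t\leq\delta}\frac{|a_t(\lambda)-e^{-t\psi(\lambda)}|}{t}.
\]
The function $Q_{t_1}*\cdots*Q_{t_k}-P_T$ has Fourier coefficients
\[
 \Delta(\lambda)=\prod_{j=1}^k a_{t_j}(\lambda)-\prod_{j=1}^k e^{-t_j\psi(\lambda)}.
\]
All the factors have modulus at most one. Replacing them one at a time gives
\[
 |\Delta(\lambda)|\leq\sum_{j=1}^k|a_{t_j}(\lambda)-e^{-t_j\psi(\lambda)}|
 \leq S\,r_\delta(\lambda).
\]
We also have $|\Delta(\lambda)|\leq2b(\lambda)$. Indeed, $T\geq\eta$, and (A2) gives $|a_t(\lambda)|=1-t\Re\psi(\lambda)+o(t)$, so
\[
 \prod_{j=1}^k|a_{t_j}(\lambda)|\leq b(\lambda)^{T/\eta}\leq b(\lambda),
 \qquad
 |e^{-T\psi(\lambda)}|\leq e^{-\eta\Re\psi(\lambda)}
 =\lim_{t\downarrow0}|a_t(\lambda)|^{\eta/t}\leq b(\lambda).
\]
By \eqref{eq:sup},
\[
 \|Q_{t_1}*\cdots*Q_{t_k}-P_T\|_\infty
 \leq\varepsilon(\delta):=\sum_{\lambda\in\widehat G}d_\lambda^2
 \min\{S\,r_\delta(\lambda),\,2b(\lambda)\}.
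\]
As $\delta\downarrow0$, each $r_\delta(\lambda)$ tends to zero by (A2), while $\sum_\lambda d_\lambda^2b(\lambda)<\infty$ by (A3). Hence $\varepsilon(\delta)\to0$ by dominated convergence.

By admissibility, $(T,g)\mapsto P_T(g)$ has a minimum $c>0$ on $[\eta,S]\times G$. The ratio $(Q_{t_1}*\cdots*Q_{t_k})/P_T$ therefore differs from $1$ by at most $\varepsilon(\delta)/c$, and it lies in $[\rho^{-1},\rho]$ once $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Choose $\delta$ by Lemma~\ref{lem:llt}, with $S=|\Sigma|$ and $\rho=\theta^{\eta/|\Sigma|}$. Given $\Gbb$ and $\Gamma$, take $\Acal$ and $(w_A)$ from Lemma~\ref{lem:merge}. For $A\in\Acal$, let $T_A=\sum_{f\in A}|f|$, and let $Q_A$ be the convolution of the $Q_{|f|}$ with $f\in A$.

By Lemma~\ref{lem:merge}(ii), each block contains all the faces of some component of $\Sigma\setminus\Gamma$. Since edges have zero area, $\eta\leq T_A\leq|\Sigma|$. In particular, there are at most $|\Sigma|/\eta$ blocks. Lemma~\ref{lem:merge}(i), applied to $Q$ and to the semigroup $P$, gives
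\[
 \int\Phi\,d\mu^Q_\Gbb=\int\Phi\prod_{A\in\Acal}Q_A(\Hol_{w_A})\,d\nu,
 \qquad
 \int\Phi\,d\mu^P_\Gbb=\int\Phi\prod_{A\in\Acal}P_{T_A}(\Hol_{w_A})\,d\nu .
\]
By Lemma~\ref{lem:llt}, $\rho^{-1}P_{T_A}\leq Q_A\leq\rho P_{T_A}$ everywhere on $G$. The ratio of the two products thus lies in $[\theta^{-1},\theta]$ at every $U$. As $\Phi\geq0$, this proves \eqref{eq:comparison}.
\end{proof}

\section{Holonomy processes and scaling limits}\label{sec:limit}

\subsection{Stable approximations and regular convergence}\label{sec:stable}

We recall the terminology of \cite[Section~4]{LN26}. All loops are rectifiable and based at $o$, and $d_1$ is the $1$-variation distance on paths of \cite[Section~1.2.2]{Lev10}. For a family $L=(\ell_1,\ldots,\ell_r)$, let $\Gamma(L)$ be the union of the images of its loops. For a holonomy process $H$, write $H(L)=(H(\ell_1),\ldots,H(\ell_r))$.

The family $L$ is \emph{regular} if $\Gamma(L)$ is a finite graph embedded in $\operatorname{int}(\Sigma)$ with piecewise smooth edges. Then $\Sigma\setminus\Gamma(L)$ has finitely many components. The number $\mesh(\Gbb)$ is the largest of the edge lengths and face diameters of $\Gbb$.

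\begin{definition}\label{def:stable}
Suppose that $\mesh(\Gbb_n)\to0$. A \emph{stable approximation} of a regular family $L$ is a sequence of families $L_n=(\ell_{1,n},\ldots,\ell_{r,n})$ of loops of $\Gbb_n$ such that:
\begin{itemize}
\item[(S1)] $d_1(\ell_{i,n},\ell_i)\to0$ for each $i$;
\item[(S2)] for large $n$ there are homeomorphisms $h_n$ of $\Sigma$, isotopic to the identity relative to $\{o\}\cup\partial\Sigma$, which send each $\ell_i$ to $\ell_{i,n}$ and $\Gamma(L)$ to $\Gamma(L_n)$, and which satisfy $|h_n(C)|\to|C|$ for each component $C$ of $\Sigma\setminus\Gamma(L)$.
\end{itemize}
The sequence $(\Gbb_n)$ is \emph{universally stable} if its mesh tends to zero and every regular family has a stable approximation. Holonomy processes $H_n$ on $\Gbb_n$ \emph{converge regularly} to $H$ if $H_n(L_n)\to H(L)$ in law on $G^r$ for every regular $L$ and every stable approximation $(L_n)$ of $L$.
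\end{definition}

\subsection{The limiting process}

As in \cite{LN26}, $H^\psi$ is obtained from the field constructed in \cite[Theorem~4.3.1]{Lev10} by normalizing it and restricting it to loops based at $o$. Its law is taken invariant under simultaneous conjugation.\footnote{L\'evy multiplies holonomies in the reverse order. This amounts to replacing $G$ by the opposite group, which has the same Haar measure, conjugacy classes and convolution of central functions.}

\begin{theorem}[L\'evy]\label{thm:levy}
The process $H^\psi$ has the following properties.
\begin{itemize}
\item[(L1)] If $\ell_1,\ldots,\ell_r$ are loops of a topological map $\Gbb$, then $(H^\psi(\ell_i))_{i\leq r}$ has the law of $(\Hol_{\ell_i}(U))_{i\leq r}$ under $\mu^P_\Gbb/Z^P_\Gbb$.
\item[(L2)] If $d_1(\ell_n,\ell)\to0$, then $H^\psi(\ell_n)\to H^\psi(\ell)$ in probability.
\end{itemize}
\end{theorem}

Both properties belong to the construction of the field. The measures $\mu^P_\Gbb$ are those of \cite[Definition~4.3.2]{Lev10}, and the field is their unique regular extension \cite[Theorem~3.2.9]{Lev10}, which gives (L1). Property (L2) is the stochastic continuity required by the word ``regular'' \cite[Definition~3.1.3]{Lev10}.

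\subsection{Proof of the universality theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each face of $\Gbb_n$ lies in a closed ball of radius $\mesh(\Gbb_n)$. Since $\Sigma$ is compact and the area density is smooth, the largest face area tends to zero. Theorem~\ref{thm:comparison}, with $\Gamma=\emptyset$, $\Phi=1$, $\eta=|\Sigma|$ and $\theta=2$, then gives $Z^Q_{\Gbb_n}\geq\frac12Z^P_{\Gbb_n}>0$ for large $n$.

Let $(L_n)$ be a stable approximation of a regular family $L$ of $r$ loops. The components $C$ of $\Sigma\setminus\Gamma(L)$ are open and finite in number, so $\eta=\frac12\min_C|C|$ is positive. By (S2), for large $n$ the components of $\Sigma\setminus\Gamma(L_n)$ are the sets $h_n(C)$, and all of them have area at least $\eta$.

Fix $\theta>1$ and a continuous function $\varphi\geq0$ on $G^r$. For large $n$, apply Theorem~\ref{thm:comparison} to the subgraph $\Gamma(L_n)$ of $\Gbb_n$, first with $\Phi=\varphi(\Hol_{\ell_{1,n}},\ldots,\Hol_{\ell_{r,n}})$ and then with $\Phi=1$. Taking the quotient and using (L1), we obtain
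\[
 \theta^{-2}\,\Ebb\bigl[\varphi(H^\psi(L_n))\bigr]
 \leq\Ebb\bigl[\varphi(H_n(L_n))\bigr]
 \leq\theta^{2}\,\Ebb\bigl[\varphi(H^\psi(L_n))\bigr].
\]
By (S1) and (L2), $\Ebb[\varphi(H^\psi(L_n))]\to\Ebb[\varphi(H^\psi(L))]$. Letting $n\to\infty$ and then $\theta\downarrow1$ yields
\[
 \Ebb\bigl[\varphi(H_n(L_n))\bigr]\longrightarrow\Ebb\bigl[\varphi(H^\psi(L))\bigr].
\]
Adding a constant to $\varphi$ removes the sign restriction. Hence $H_n(L_n)\to H^\psi(L)$ in law, which is regular convergence.
\end{proof}

\begin{remark}
Regularity of $L$ and condition (S2) served only to bound the areas of the components of $\Sigma\setminus\Gamma(L_n)$ from below. Thus $H_n(L_n)\to H^\psi(L)$ in law for any finite family $L$ of rectifiable based loops and any graph approximations satisfying (S1) and such a lower bound, even if the topology of $\Gamma(L_n)$ changes with $n$.
\end{remark}

\begin{thebibliography}{Mig75}

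\bibitem[BS83]{BS83}
C.~Borgs and E.~Seiler.
Lattice Yang--Mills theory at nonzero temperature and the confinement problem.
\emph{Comm. Math. Phys.}, 91:329--380, 1983.

\bibitem[CG25]{CG25}
I.~Chevyrev and C.~Garban.
Villain action in lattice gauge theory.
\emph{J. Stat. Phys.}, 192(3):Paper No.~38, 2025. arXiv:2404.09928.

\bibitem[DN26]{DN26}
N.~V.~Dang and E.~Nohra.
The Yang--Mills measure on compact surfaces as a universal scaling limit of lattice gauge models.
arXiv:2602.08591, 2026.

\bibitem[Dri89]{Dri89}
B.~K.~Driver.
YM$_2$: continuum expectations, lattice convergence, and lassos.
\emph{Comm. Math. Phys.}, 123(4):575--616, 1989.

\bibitem[L\'ev10]{Lev10}
T.~L\'evy.
Two-dimensional Markovian holonomy fields.
\emph{Ast\'erisque}, 329, 2010. arXiv:0804.2230.

\bibitem[LN26]{LN26}
T.~Lemoine and E.~Nohra.
Universality of two-dimensional Markovian holonomy fields.
arXiv:2608.15923, 2026.

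\bibitem[Mig75]{Mig75}
A.~A.~Migdal.
Recursion equations in gauge field theories.
\emph{Sov. Phys. JETP}, 42:413--418, 1975.

\bibitem[Sen92]{Sen92}
A.~Sengupta.
The Yang--Mills measure for $S^2$.
\emph{J. Funct. Anal.}, 108(2):231--273, 1992.

\end{thebibliography}

\end{document}
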